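\documentclass[a4paper,10pt]{article}

\usepackage{amsthm,amssymb,amsmath,amscd}
\usepackage[margin=1.0in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem*{remark}{Remark}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PCoh}{\mathrm{PCoh}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Aff}{\mathrm{Aff}}

\title{An Elementary Proof of Descent for Pseudocoherent \\ and Perfect Complexes on Adic Spaces}
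\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using successive approximation of finite matrices and the usual construction of free resolutions, we reprove Andreychev's theorem that pseudocoherent complexes, perfect complexes, and finite projective modules satisfy descent on affinoid analytic adic spaces. The proof needs no condensed mathematics, no open mapping theorem, and no flatness property of rational localizations. It applies to every sheafy complete Huber pair, analytic or not.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

In \cite{And21}, Andreychev uses the analytic geometry of Clausen and Scholze to glue pseudocoherent and perfect complexes along open coverings of an affinoid analytic adic space. We show here that this can be done inside the ordinary derived categories of the rings of functions. To state the result, we need the standard finiteness conditions on complexes.

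\begin{definition}
Let $R$ be a ring. An object of $\D(R)$ is \textit{pseudocoherent} if some bounded above complex of finite projective modules represents it. It is \textit{perfect} if this complex can be chosen bounded, and \textit{perfect with tor-amplitude in $[a,b]$} if it can be chosen to vanish outside the degrees $a,\dots,b$.
\end{definition}

These conditions define full subcategories $\PCoh_R$, $\Perf_R$, and $\Perf_R^{[a,b]}$ of $\D(R)$. We put $\PCoh_R^{\leq n}=\PCoh_R\cap\D(R)^{\leq n}$. The category of finite projective modules is $\FP_R=\Perf_R^{[0,0]}$. Derived base change preserves all five classes.

Throughout, $(A,A^+)$ is a sheafy complete Huber pair and $X=\Spa(A,A^+)$. For an affinoid open subspace $U\subset X$ we write $A_U=\mathcal{O}_X(U)$. We prove the following (see Section~\ref{descent}):

\begin{theorem}\label{main}
Let $n$ and $a\leq b$ be integers. Each of the functors
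\[U\mapsto \PCoh_{A_U},\quad \PCoh_{A_U}^{\leq n},\quad \Perf_{A_U},\quad \Perf_{A_U}^{[a,b]},\quad \FP_{A_U}\]
on the affinoid open subspaces of $X$ is a sheaf of $\infty$-categories.
\end{theorem}

When $A$ is analytic, meaning that its topologically nilpotent elements generate the unit ideal, this is \cite[Theorem 1.4]{And21}. Our argument has no use for that hypothesis.

For finite projective modules, the theorem is due to Kedlaya and Liu; see \cite[Theorem 2.7.7]{KL15} for Tate rings and \cite[Theorem 1.4.2]{Ked19} for analytic rings. Z.~Liu \cite{Liu24} carries their method over to the non-analytic ring $\mathbf{A}_{\mathrm{inf}}$, and reports in \cite[\S 7]{Liu24} a condensed proof by Kedlaya for vector bundles on general sheafy pairs. Kedlaya and Liu also glue certain pseudocoherent \emph{modules} in \cite{KL16}, under additional completeness conditions. Descent of complexes for other topologies is treated by Mathew \cite{Mat22} (completely flat coverings) and by Li, Nizio{\l}, Reinecke, and Zavyalov \cite{LNRZ26} ($v$-coverings of perfectoid spaces).

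For complexes on general analytic adic spaces, the proofs known to us all pass through solid modules. The one in \cite{And21} builds an analytic ring $(A,A^+)_{\blacksquare}$ and proves descent for all of its modules. It then shows that nuclearity and pseudocoherence are local properties, and analyzes trace class operators to see that objects with both properties come from $\D(A)$. For dualizable objects, the last step is now known as the Fredholm property; see \cite[Lecture IX]{CS26} and \cite[\S 3.3]{ABLRS25}. We use none of these results, and we do not reprove descent for solid modules.

Our proof has three steps. Call a covering \textit{binary} if it has the form $U_1=\{|f|\leq|g|\}$, $U_2=\{|g|\leq|f|\}$, where $f$ and $g$ generate the unit ideal.
\begin{enumerate}[(1)]
\item Two finitely generated modules on $U_1$ and $U_2$ that are identified on $U_1\cap U_2$ are generated by finitely many common sections (Proposition~\ref{generation}).
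\item The sheaf property can be tested on binary coverings (Proposition~\ref{criterion}).
\item Given pseudocoherent complexes on $U_1$ and $U_2$ that are identified on $U_1\cap U_2$, we apply (1) to their top cohomology. This gives a map from a shifted finite free $A$-module whose cone ends one degree lower. Repeating with the cone builds the glued complex term by term (Theorem~\ref{gluing}).
\end{enumerate}

The first two steps are known in substance, and we include complete proofs of both. Step (1) is the Cartan--Kiehl argument \cite{Kie67}, \cite[\S 4.5]{FvdP04}, in the form given in \cite[Lemma 2.7.4]{KL15} and \cite[\S 1.9]{Ked19}. Step (2) goes back to Tate, Huber, and Gabber--Ramero; see \cite[\S 1.6]{Ked19}. A version of it is also an input to \cite{And21}.

Our contribution is the observation that step (3) needs no analysis beyond (1). To glue \emph{modules}, one has to pass to the kernel of a surjection. Kernels need not commute with localization, so some form of flatness is required. For \emph{complexes}, the cone takes the place of the kernel, and both cones and top cohomology commute with arbitrary derived base change. Since (1) assumes only finite generation, it applies at every stage. The remaining devices are standard. Full faithfulness is proved as in derived Milnor patching \cite[\S 16.2]{SAG}. Perfectness and tor-amplitude are detected by compactness and duality, much as in \cite[\S 5]{And21}.

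Section~\ref{reminders} lists the facts about rings that we quote. Sections~\ref{modules}, \ref{reduction}, and \ref{descent} carry out the three steps in order. Our conventions are these:
\begin{itemize}
\item Rings are commutative, and ``complete'' includes ``Hausdorff''.
\item $\D(R)$ is the unbounded derived $\infty$-category of $R$ as an abstract ring, graded cohomologically. Tensor products are never completed.
\item An \textit{affinoid} is an affinoid open subspace of $X$. It is again the adic spectrum of a sheafy complete Huber pair, so whatever is proved for $X$ holds for it too.
\end{itemize}

\section{Reminders on Huber pairs and complexes}\label{reminders}

This section contains only standard material. Fix an open subring $A_0\subset A$ whose topology is $I$-adic for a finitely generated ideal $I\subset A_0$. If $f_1,\dots,f_d\in A$ generate the unit ideal, the \textit{standard covering} of $X$ defined by them consists of the rational subsets
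\[X\bigl(\tfrac{f_1,\dots,f_d}{f_i}\bigr)=\{x\in X : |f_j(x)|\leq|f_i(x)|\text{ for all }j\},\qquad i=1,\dots,d.\]
The first statement is the construction of the structure presheaf on these sets.

\begin{proposition}[{\cite[\S 1]{Hub94}}]\label{rational}
The subset $U=X(\frac{f_1,\dots,f_d}{f_i})$ is an affinoid. The ring $A_U$ is the completion of $A[1/f_i]$ for the topology in which $A_0[f_1/f_i,\dots,f_d/f_i]$ is an open subring carrying the $I$-adic topology.
\end{proposition}

Thus $f_i$ is a unit in $A_U$, and $A[1/f_i]$ has dense image in $A_U$. The completion of $A_0[f_1/f_i,\dots,f_d/f_i]$ is an open subring of $A_U$. Its topology is again $I$-adic, because $I$ is finitely generated.

\begin{proposition}[{\cite[Lemma 2.6]{Hub94}}]\label{standard}
Every open covering of $X$ is refined by a standard covering.
\end{proposition}

From commutative algebra we need the following:

\begin{proposition}[{\cite[Tags 064N, 07LT, 0658]{Stacks}}]\label{algebra}
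Let $R$ be a ring and $P\in\D(R)$.
\begin{enumerate}[(i)]
\item The subcategory $\PCoh_R$ is closed under shifts and cones. If $P\in\PCoh_R^{\leq n}$, then $H^n(P)$ is finitely generated.
\item $P$ is perfect if and only if $\RHom_R(P,-)$ commutes with direct sums.
\item A perfect $P$ lies in $\Perf_R^{[a,b]}$ if and only if, for every $R$-module $N$, the cohomology of $P\otimes^L_RN$ is concentrated in degrees $a,\dots,b$.
\end{enumerate}
\end{proposition}

\section{Modules on a binary covering}\label{modules}

All the analysis in the proof is contained in this section. Let $f,g\in A$ generate the unit ideal, and consider the binary covering that they define:
\[U_1=X\bigl(\tfrac{f,g}{g}\bigr),\qquad U_2=X\bigl(\tfrac{f,g}{f}\bigr),\qquad U_1\cap U_2=X\bigl(\tfrac{f^2,fg,g^2}{fg}\bigr).\]
Write $A_1$, $A_2$, $A_{12}$ for the rings of functions on these three sets. By Proposition~\ref{rational}, they contain the $I$-adically complete open subrings
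\[R_1=A_0[f/g]^{\wedge},\qquad R_2=A_0[g/f]^{\wedge},\qquad R_{12}=A_0[f/g,g/f]^{\wedge}.\]
The restriction maps send $R_1$ and $R_2$ into $R_{12}$. We leave these maps out of the notation.

\begin{lemma}\label{approximation}
For every $E\in\Mat_r(IR_{12})$, the $A_0$-linear map
\[\Phi:\Mat_r(R_1)\oplus\Mat_r(R_2)\rightarrow\Mat_r(R_{12}),\qquad (Y_1,Y_2)\mapsto Y_1-(1+E)Y_2\]
is surjective.
\end{lemma}

\begin{proof}
The $A_0$-module $R_{12}/IR_{12}$ is spanned by the powers $(f/g)^k$ with $k\in\mathbb{Z}$, and each of these comes from $R_1$ or from $R_2$. Since $E$ vanishes modulo $I$, the map $\Phi$ is surjective modulo $I$. Its source and target are $I$-adically complete, so it is surjective by successive approximation.
\end{proof}

\begin{lemma}\label{exact}
The \v{C}ech sequence $0\rightarrow A\rightarrow A_1\oplus A_2\rightarrow A_{12}\rightarrow 0$ is exact.
\end{lemma}

\begin{proof}
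As $\mathcal{O}_X$ is a sheaf, only the surjectivity of $A_1\oplus A_2\rightarrow A_{12}$ is in question. The image contains the open subgroup $R_{12}$, by Lemma~\ref{approximation} with $r=1$ and $E=0$. It also contains the dense image of $A[1/fg]$. Indeed, for each $m$ we can write $1=pf^m+qg^m$ with $p,q\in A$, and then $(fg)^{-m}=pg^{-m}+qf^{-m}$. An open dense subgroup is the whole group.
\end{proof}

\begin{proposition}[{cf.\ \cite[Lemma 2.7.4]{KL15}}]\label{generation}
For $i=1,2$, let $N_i$ be a finitely generated $A_i$-module. Let $N_{12}$ be an $A_{12}$-module equipped with isomorphisms $N_1\otimes_{A_1}A_{12}\cong N_{12}\cong N_2\otimes_{A_2}A_{12}$. Then there is a finite subset of $N_1\times_{N_{12}}N_2$ whose image generates $N_i$ over $A_i$ for $i=1,2$.
\end{proposition}

\begin{proof}
The situation is symmetric in $f$ and $g$, so it is enough to find a finite subset whose image generates $N_1$. Let $v=(v_1,\dots,v_r)$ and $w=(w_1,\dots,w_s)$ be rows of generators of $N_1$ and $N_2$. Each row generates $N_{12}$. Hence in $N_{12}$ we have $v=wB$ and $w=vC$ for some matrices $B$ and $C$ over $A_{12}$.

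Since $A[1/fg]$ has dense image in $A_{12}$ and $IR_{12}$ is open, there are an integer $m\geq0$ and a matrix $B'$ over $A_2$ such that
\[E:=C(g^{-m}B'-B)\in\Mat_r(IR_{12}).\]
Then $vE=g^{-m}wB'-v$, that is,
\[g^mv(1+E)=wB'\quad\text{in }N_{12}^r.\]
The map $\Phi$ of Lemma~\ref{approximation} is $A_0$-linear and surjective, and $E$ lies in $I\cdot\Mat_r(R_{12})$. Therefore $E=\Phi(Y_1,Y_2)$ with $Y_i\in\Mat_r(IR_i)$. This equation says that $(1+E)(1+Y_2)=1+Y_1$, so
\[g^mv(1+Y_1)=wB'(1+Y_2)\quad\text{in }N_{12}^r.\]
The left side is defined in $N_1^r$ and the right side in $N_2^r$. Together they give $r$ elements of $N_1\times_{N_{12}}N_2$. Their images generate $N_1$, because $g$ is a unit in $A_1$ and $1+Y_1$ has the inverse $\sum_{k\geq0}(-Y_1)^k$.
\end{proof}

\section{Reduction to binary coverings}\label{reduction}

Let $\Aff$ be the set of affinoids in $X$, ordered by inclusion. This section proves the following criterion:

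\begin{proposition}\label{criterion}
Let $F:\Aff^{\mathrm{op}}\rightarrow\mathrm{Cat}_{\infty}$ be a functor with $F(\emptyset)\simeq\ast$. Suppose that
\[F(U)\rightarrow F(U_1)\times_{F(U_1\cap U_2)}F(U_2)\]
is an equivalence for every affinoid $U$ and every binary covering $\{U_1,U_2\}$ of $U$. Then $F$ is a sheaf.
\end{proposition}

We first spell out the sheaf condition. A \textit{sieve} is a downward closed subset $S\subset\Aff$. It \textit{covers} an open set $W$ if $W$ lies in the union of its members. We put
\[S|_W=\{V\in S: V\subset W\},\qquad F(S)=\lim_{V\in S^{\mathrm{op}}}F(V).\]
In particular, $F(\Aff|_U)=F(U)$ for every affinoid $U$.

\begin{definition}
The functor $F$ is a \textit{sheaf} if $F(U)\rightarrow F(S|_U)$ is an equivalence whenever a sieve $S$ covers an affinoid $U$.
\end{definition}

Two formal properties of limits hold for every functor $F$:
\begin{enumerate}[(a)]
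\item For a family of sieves $S_i$, we have $F(\bigcup_iS_i)\simeq\lim_JF(\bigcap_{i\in J}S_i)$, where $J$ runs over the nonempty finite sets of indices.
\item Let $S\subset T$ be sieves. If $F(V)\rightarrow F(S|_V)$ is an equivalence for all $V\in T$, then so is $F(T)\rightarrow F(S)$.
\end{enumerate}
For (a), view sieves as presheaves of spaces on $\Aff$ with values $\emptyset$ or $\ast$. A union is objectwise the colimit of the finite intersections, and the extension of $F$ to presheaves turns colimits into limits \cite[Theorem 5.1.5.6]{HTT}. In (b), the hypothesis says that $F|_T$ is the right Kan extension of $F|_S$, so the two have the same limit \cite[\S 4.3.2]{HTT}.

\begin{remark}
A sheaf $F$ extends to all open subsets of $X$ by the rule $F(W)=F(\Aff|_W)$. For any open covering $W=\bigcup_iW_i$, properties (b) and (a) give
\[\textstyle F(W)\simeq F(\bigcup_i\Aff|_{W_i})\simeq\lim_JF(\bigcap_{i\in J}W_i).\]
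We thus obtain a sheaf on the topological space $X$, and recover the \v{C}ech form of descent used in \cite{And21}.
\end{remark}

The geometric part of the criterion is a bisection argument.

\begin{lemma}\label{bisection}
Let $G$ be a nonempty sieve. Suppose that an affinoid belongs to $G$ whenever it has a binary covering by two members of $G$. Then $G$ contains every affinoid that it covers.
\end{lemma}

\begin{proof}
Suppose that $G$ covers an affinoid $U\notin G$. By Proposition~\ref{standard}, there is a relation $a_1f_1+\dots+a_df_d=1$ in $A_U$ such that all the sets $U(\frac{f_1,\dots,f_d}{f_i})$ belong to $G$.

Starting from $V=U$, we repeatedly shrink $V$ while keeping $V\notin G$. If two functions generate the unit ideal of $A_V$, then some member of the binary covering that they define lies outside $G$. To \textit{compare} the two functions will mean to replace $V$ by this member. Afterwards, one of the two functions is a unit of $A_V$ and dominates the other at every point of $V$.

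Put $s_k=a_1f_1+\dots+a_kf_k$, so that $s_d=1$. If $s_k$ is a unit and $k\geq2$, we may compare $s_{k-1}$ with $f_k$, and one of them becomes a unit. If $s_1$ is a unit, so is $f_1$. After finitely many comparisons, some $f_i$ is therefore a unit.

A unit may be compared with any function. Starting with $f_i$, go through the other $f_j$ in turn, each time comparing and keeping the dominant function, which is again a unit. In the end, a single $f_l$ dominates all the $f_j$ on $V$. Then $V\subset U(\frac{f_1,\dots,f_d}{f_l})$, so $V\in G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
The empty sieve covers only $\emptyset$, and $F(\emptyset)\simeq\ast$. So fix a nonempty sieve $S$. Let $G$ be the sieve of those affinoids $U$ such that $F(V)\rightarrow F(S|_V)$ is an equivalence for all affinoids $V\subset U$. As $S\subset G$, it is enough to check that $G$ satisfies the hypothesis of Lemma~\ref{bisection}.

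Let $U$ have a binary covering by $U_1,U_2\in G$. Every affinoid $V\subset U$ inherits the binary covering by $V\cap U_1,V\cap U_2\in G$. So $V$ satisfies the same assumption as $U$, and we only have to show that $F(U)\rightarrow F(S|_U)$ is an equivalence. Put $T=\Aff|_{U_1}\cup\Aff|_{U_2}$ and consider the square
\[\begin{CD}
F(U) @>>> F(T)\\
@VVV @VVV\\
F(S|_U) @>>> F(S\cap T).
\end{CD}\]
By (a) and the assumption on $F$, the map $F(V)\rightarrow F(T|_V)$ is an equivalence for every affinoid $V\subset U$. For $V=U$, this is the top arrow. For $V\in S|_U$ we have $(S\cap T)|_V=T|_V$, so the bottom arrow is an equivalence by (b). For $V\in T$ we have $(S\cap T)|_V=S|_V$ and $V\in G$, so the right arrow is an equivalence by (b). Hence the left arrow is an equivalence.
\end{proof}

\section{Descent for pseudocoherent and perfect complexes}\label{descent}

It remains to glue complexes along a binary covering of $X$. In the notation of Section~\ref{modules}, let
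\[\G=\D(A_1)\times_{\D(A_{12})}\D(A_2),\]
and let $\rho:\D(A)\rightarrow\G$ be the base change functor. An object $M\in\G$ consists of two \textit{components} $M_i\in\D(A_i)$ and an identification of their derived base changes to $A_{12}$. We call this common base change $M_{12}$. The $\infty$-category $\G$ is stable, its colimits are computed componentwise, and $\rho$ preserves colimits. For $M,M'\in\G$ there is a fiber sequence
\begin{equation}\label{hom}
\RHom_{\G}(M,M')\rightarrow\bigoplus_{i=1,2}\RHom_{A_i}(M_i,M'_i)\rightarrow\RHom_{A_{12}}(M_{12},M'_{12}).\tag{$\ast$}
\end{equation}

\begin{theorem}\label{gluing}
\leavevmode
\begin{enumerate}[(i)]
\item The functor $\rho$ is fully faithful.
\item If both components of $M\in\G$ lie in $\PCoh^{\leq n}$, then $M\simeq\rho(P)$ for some $P\in\PCoh_A^{\leq n}$.
\item Let $P\in\D(A)$. If both components of $\rho(P)$ are perfect, then $P$ is perfect. If both lie in $\Perf^{[a,b]}$, then $P\in\Perf_A^{[a,b]}$.
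\end{enumerate}
\end{theorem}

Part (ii) rests on the following consequence of Proposition~\ref{generation}:

\begin{lemma}\label{step}
Let $K\in\G$ have components in $\PCoh^{\leq-k}$. Then for some $r\geq0$ there is a map $\psi:\rho(A^r[k])\rightarrow K$ whose cone has components in $\PCoh^{\leq-k-1}$.
\end{lemma}

\begin{proof}
Put $N_i=H^{-k}(K_i)$ and $N_{12}=H^{-k}(K_{12})$. The modules $N_1$ and $N_2$ are finitely generated by Proposition~\ref{algebra}(i). Since $K_i$ has no cohomology above degree $-k$, right exactness of the tensor product gives $N_i\otimes_{A_i}A_{12}\cong N_{12}$. By Proposition~\ref{generation}, there are elements $x_1,\dots,x_r\in N_1\times_{N_{12}}N_2$ whose images generate both $N_1$ and $N_2$. From \eqref{hom} we get an exact sequence
\[\Hom_{\G}(\rho(A[k]),K)\rightarrow N_1\oplus N_2\rightarrow N_{12},\]
where $\Hom$ denotes homotopy classes of maps. So the $x_j$ lift to a map $\psi:\rho(A^r[k])\rightarrow K$. Both components of $\psi$ are surjective on $H^{-k}$, so their cones lie in degrees $\leq-k-1$. These cones are pseudocoherent by Proposition~\ref{algebra}(i).
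\end{proof}

\begin{proof}[Proof of Theorem~\ref{gluing}]
(i) Let $P,Q\in\D(A)$. Tensoring $Q$ with the sequence of Lemma~\ref{exact} gives a fiber sequence
\[Q\rightarrow(Q\otimes^L_AA_1)\oplus(Q\otimes^L_AA_2)\rightarrow Q\otimes^L_AA_{12}.\]
Apply $\RHom_A(P,-)$. By adjunction, the second map becomes the second map of \eqref{hom} for $M=\rho(P)$ and $M'=\rho(Q)$. Hence $\RHom_A(P,Q)\rightarrow\RHom_{\G}(\rho(P),\rho(Q))$ is an equivalence.

(ii) After a shift, we may take $n=0$. We construct complexes $0=P_0\subset P_1\subset\cdots$ of finite free $A$-modules and compatible maps $\phi_k:\rho(P_k)\rightarrow M$ such that
\begin{itemize}
\item $P_{k+1}$ is obtained from $P_k$ by adding one term, in degree $-k$;
\item $K^{(k)}:=\cone(\phi_k)$ has components in $\PCoh^{\leq-k}$.
\end{itemize}
For $k=0$, the second condition is the assumption on $M$. Given $\phi_k$, choose $\psi:\rho(A^r[k])\rightarrow K^{(k)}$ as in Lemma~\ref{step}. By (i), the composite
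\[\rho(A^r[k-1])\xrightarrow{\psi[-1]}K^{(k)}[-1]\rightarrow\rho(P_k)\]
comes from a map $A^r[k-1]\rightarrow P_k$ in $\D(A)$. As $A^r$ is free, we can represent it by a chain map. Let $P_{k+1}$ be the mapping cone of this chain map. The octahedral axiom, applied to the composite above, extends $\phi_k$ to a map $\phi_{k+1}:\rho(P_{k+1})\rightarrow M$ with $\cone(\phi_{k+1})\simeq\cone(\psi)$. This completes the induction.

The union $P=\bigcup_kP_k$ is a complex of finite free modules in degrees $\leq0$, and it is the colimit of the $P_k$ in $\D(A)$. The $\phi_k$ therefore give a map $\rho(P)\rightarrow M$ whose cone is $\varinjlim_kK^{(k)}$. This colimit is zero, because the components of $K^{(k)}$ lie in degrees $\leq-k$.

(iii) If the components of $\rho(P)$ are perfect, so is $P\otimes^L_AA_{12}$. By (i) and \eqref{hom}, the functor $\RHom_A(P,-)$ is then the fiber of a map between two functors that commute with direct sums. So it commutes with direct sums, and $P$ is perfect by Proposition~\ref{algebra}(ii).

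Now let the components lie in $\Perf^{[a,b]}$, and put $P^{\vee}=\RHom_A(P,A)$. Duals of perfect complexes commute with base change, so $\rho(P^{\vee})$ has components in $\PCoh^{\leq-a}$. Parts (i) and (ii) give $P\in\D(A)^{\leq b}$ and $P^{\vee}\in\D(A)^{\leq-a}$. For any $A$-module $N$ we have
\[P\otimes^L_AN\simeq\RHom_A(P^{\vee},N).\]
The left side lies in degrees $\leq b$ and the right side in degrees $\geq a$. We conclude by Proposition~\ref{algebra}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F$ be one of the five functors. Since $A_{\emptyset}=0$, we have $F(\emptyset)\simeq\ast$. For a binary covering of $X$, the fiber product $F(U_1)\times_{F(U_1\cap U_2)}F(U_2)$ is the full subcategory of $\G$ on the objects with $M_i\in F(U_i)$ for $i=1,2$. The functor from $F(X)$ to it is fully faithful by Theorem~\ref{gluing}(i). It is essentially surjective for $\PCoh^{\leq n}$ and $\PCoh$ by part (ii), and for $\Perf$, $\Perf^{[a,b]}$, and $\FP=\Perf^{[0,0]}$ by parts (ii) and (iii). The same holds with any affinoid in place of $X$. By Proposition~\ref{criterion}, $F$ is a sheaf.
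\end{proof}

The usual description of vector bundles follows formally.

\begin{corollary}
The functor $P\mapsto\widetilde{P}=P\otimes_A\mathcal{O}_X$ is an equivalence from $\FP_A$ to the category of finite locally free $\mathcal{O}_X$-modules. Taking global sections is inverse to it.
\end{corollary}

\begin{proof}
The sheaf $\widetilde{P}$ is a direct summand of some $\mathcal{O}_X^r$. It is therefore locally free, the stalks of $\mathcal{O}_X$ being local rings. Reduction to the free case also shows that $\widetilde{P}(X)=P$ and that the functor is fully faithful, on $X$ and on every affinoid. Given a finite locally free sheaf $\mathcal{E}$, let $S$ be the sieve of affinoids on which it is free. Its restrictions define an object of $\lim_{V\in S^{\mathrm{op}}}\FP_{A_V}$, which comes from some $P\in\FP_A$ by Theorem~\ref{main}. The resulting compatible isomorphisms $\widetilde{P}|_V\cong\mathcal{E}|_V$ glue to an isomorphism $\widetilde{P}\cong\mathcal{E}$.
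\end{proof}

\end{document}
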